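\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\slt}{\mathfrak{sl}_2}
\newcommand{\der}{\partial}
\newcommand{\ox}{\otimes}
\newcommand{\sm}{\setminus}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}

\title[Polynomial solutions of KZ equations: a short proof]
{Polynomial solutions of KZ equations modulo $p$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short self-contained proof that the Schechtman--Varchenko
polynomials satisfy the KZ equations over $\FF_p$ and take values in
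singular vectors.
\end{abstract}

\maketitle

{\it Keywords}: KZ equations; master polynomial; weight function; Casimir element.

{\small\tableofcontents}

\section{Introduction}

Knizhnik and Zamolodchikov found their differential equations in conformal
field theory \cite{KZ}. Over $\CC$ the equations are solved by integrals of a
product $\Phi W$ of a master function and a weight function, see
\cite{DJMM,SV1}. Following an idea of Manin \cite{Ma}, Schechtman and Varchenko
replaced $\Phi$ by a polynomial and the integral by a Taylor coefficient, and
obtained solutions over $\FF_p$ \cite[Theorem 2.4]{SV2}.

The passage to $\FF_p$ is easy. The difficulty lies in two identities, which say
that the raising operator $e$ and the KZ operators send $\Phi W$ to sums of
derivatives in the integration variables. In \cite{SV2} they are deduced from
two theorems of \cite{SV1} on logarithmic forms and Lie algebra homology. The
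later constructions in \cite{EV,TV} also take such identities as input. Other
derivations use affine Lie algebras \cite{Ch}, free fields \cite{ATY}, a shuffle
algebra of polydifferentials \cite{L}, or the off-shell Bethe ansatz
\cite{B,BF}; see also the book \cite{EFK}. The Bethe ansatz is the most
elementary of these routes. It requires one calculation for $e$ and a second,
longer one, in which the quadratic Gaudin Hamiltonians are commuted through a
product of lowering operators.

Our goal is a proof without the second calculation. We regard the variables as
point charges. Each summand of $W$ groups them into clusters, one for each point
$z_a$. Differentiation in $z_a$ produces the forces between the $a$-th cluster
and the others. For $x$ in the $a$-th cluster and $y$ in the $b$-th one we write
\begin{equation}\label{three}
z_a-z_b=(x-y)-(x-z_a)+(y-z_b).
\end{equation}
Once the action of $e$ is known, the three terms on the right are recognized as
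the three terms $\frac12h\ox h$, $f\ox e$, $e\ox f$ of the Casimir element. The
action of $e$ is found by counting pairs of points in one cluster. This is the
whole proof. It uses no differential forms, commutators, residues or induction,
and it quotes no results.

Several ingredients are known. The Taylor coefficient argument is that of
\cite{SV2}. The translation of a cluster is implicit in the forms of \cite{SV1},
cf.\ \cite[formula (22)]{BF}. Lemma \ref{lem e} is a form of the $\slt$ case of
\cite[Theorem 6.16.2]{SV1}. The closest earlier work is Looijenga's
\cite[Section 1]{L}. It contains the operators dual to those of Lemma
\ref{lem e} and the same pairing of terms, and it uses \eqref{three} to prove a
shuffle identity. There these steps belong to a long computation for arbitrary
Kac--Moody algebras. Our contribution is the short route: the terms of
\eqref{three} are matched with those of the Casimir element directly, with no
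shuffle expansions.

\subsection{Case of one integration variable}

Let $K\in\FF_p$ and
\[
\Phi=\prod_{a<b}(z_a-z_b)^{M_{a,b}}\prod_a(t-z_a)^{M_a},
\]
with positive exponents $M_{a,b}\equiv Km_am_b/2$, $M_a\equiv-Km_a$ modulo $p$.
Let $I_a\in\FF_p[z]$ be the coefficient of $t^{p-1}$ in $\Phi/(t-z_a)$. Moving
$z_a$ and $t$ together does not change $t-z_a$. Hence
\begin{align*}
(\der_{z_a}+\der_t)\frac{\Phi}{t-z_a}
&=\frac{K\Phi}{t-z_a}\sum_{b\ne a}
\Big(\frac{m_am_b/2}{z_a-z_b}-\frac{m_b}{t-z_b}\Big)\\
&=\sum_{b\ne a}\frac{K\Phi}{z_a-z_b}
\Big(\frac{(m_a-2)m_b/2}{t-z_a}+\frac{m_b}{t-z_b}\Big),
\end{align*}
by \eqref{three} with $x=t$, $y=z_b$. A derivative in $t$ contains no monomial
$t^{p-1}$, so
\[
\der_{z_a}I_a=K\sum_{b\ne a}\frac{\frac12(m_a-2)m_b\,I_a+m_bI_b}{z_a-z_b}.
\]
This is the $a$-th coordinate of the $a$-th KZ equation. The general proof
follows the same steps.

\subsection{Exposition of material}

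The main theorem is stated in Section \ref{sec sol} and proved in Section
\ref{sec proof}. The remaining sections are supplements. In Section
\ref{sec res} the same method gives the resonance relations of \cite{SV2}, and
in Section \ref{sec KM} it is applied to Kac--Moody algebras.

\section{\texorpdfstring{$\slt$}{sl2} KZ equations}

\subsection{Modules and equations}

Fix positive integers $k,n,m_1,\dots,m_n$, a number $\kappa\in\Q^\times$, and a
prime $p>2$ not dividing the numerator of $\kappa$. Let $K\in\FF_p$ be the
residue of $1/\kappa$.

Let $L_{m_s}$ be the $\slt$-module over $\FF_p$ with basis $f^rv_s$,
$0\le r\le m_s$. We put $f^rv_s=0$ for all other integers $r$. Then for every
$r\ge0$ the action is given by
\begin{equation}\label{act}
f.f^rv_s=f^{r+1}v_s,\quad h.f^rv_s=(m_s-2r)f^rv_s,\quad
e.f^rv_s=r(m_s-r+1)f^{r-1}v_s.
\end{equation}
Let $L=L_{m_1}\ox\dots\ox L_{m_n}$ and $v=v_1\ox\dots\ox v_n$. Write
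$e_s,f_s,h_s$ for the operators acting in the $s$-th factor, and put
\[
e=e_1+\dots+e_n,\qquad \Omega^{(a,b)}=\tfrac12h_ah_b+f_ae_b+f_be_a
\quad(a\ne b).
\]
The {\it KZ equations} for an $L$-valued function $I$ of $z=(z_1,\dots,z_n)$ are
\begin{equation}\label{kz}
\der_{z_a}I=K\sum_{b\ne a}\frac{\Omega^{(a,b)}}{z_a-z_b}\,I,
\qquad a=1,\dots,n.
\end{equation}
The {\it singular vector equation} is $eI=0$. In terms of the coordinates $I_J$
in the basis $f_1^{j_1}\cdots f_n^{j_n}v$, it is the system
$\sum_s(j_s+1)(m_s-j_s)I_{J+\mathbf 1_s}=0$ of \cite{SV2}.

\subsection{Solutions over \texorpdfstring{$\FF_p$}{Fp}}\label{sec sol}

Take any positive integers $M_s$, $M_{a,b}$, $M^0$ whose residues modulo $p$ are
$-Km_s$, $Km_am_b/2$, $2K$, respectively. The {\it master polynomial} is
\[
\Phi=\prod_{1\le a<b\le n}(z_a-z_b)^{M_{a,b}}
\prod_{1\le i<j\le k}(t_i-t_j)^{M^0}
\prod_{s=1}^n\prod_{i=1}^k(t_i-z_s)^{M_s}\ \in\ \FF_p[t,z].
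\]
For $T\subset[k]=\{1,\dots,k\}$, the notation $A\vdash T$ means that
$A=(A_1,\dots,A_n)$ is a sequence of disjoint, possibly empty sets with union
$T$. Put
\[
w_A=\prod_{s=1}^n\prod_{i\in A_s}\frac{f_s}{t_i-z_s}\;v,
\qquad W_T=\sum_{A\vdash T}w_A,\qquad W=W_{[k]}.
\]
Then $W$ is the {\it vector weight function} of \cite{SV2}. Indeed, the sum over
all $A$ with $|A_s|=j_s$ is the symmetrization of one such term divided by
$j_1!\cdots j_n!$. Every product $\Phi w_A$ is a polynomial, since $M_s>0$.

Fix integers $q_1,\dots,q_k$ and positive integers $l_1,\dots,l_k$. For a
polynomial $F$ in $t$ with coefficients in $L\ox\FF_p(z)$, let $\av F$ be the
coefficient of $\prod_i(t_i-q_i)^{l_ip-1}$ in its expansion at $t=q$. This
operation commutes with $\der_{z_a}$ and with matrices depending only on $z$.
Since $l_ip=0$ in $\FF_p$,
\begin{equation}\label{stokes}
\av{\der_{t_i}F}=0,\qquad i=1,\dots,k.
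\end{equation}

\begin{thm}[{\cite[Theorem 2.4]{SV2}}]\label{main}
The polynomial $I=\av{\Phi W}$ satisfies the KZ equations \eqref{kz}, and
$K\,eI=0$. Thus $eI=0$ if $p$ does not divide the denominator of $\kappa$.
\end{thm}

\begin{rem}
The condition on the denominator is not stated in \cite{SV2}, but the equation
$eI=0$ requires it. Take $\kappa=1/p$, $k=1$, $n=2$, $m_1=m_2=1$,
$M_1=M_2=M_{1,2}=p$ and $l_1=2$. Then $I=(z_1-z_2)^p(f_1+f_2)v$ and
$eI=2(z_1-z_2)^pv\ne0$.
\end{rem}

\subsection{Proof of Theorem \ref{main}}\label{sec proof}

The letters $x,y$ will run over the variables $z_1,\dots,z_n,t_1,\dots,t_k$.
Assign the {\it charges} $c(z_s)=m_s$ and $c(t_i)=-2$. The exponent of $x-y$ in
$\Phi$ has residue $Kc(x)c(y)/2$, so
\begin{equation}\label{log}
\der_x\Phi=K\Phi\sum_{y\ne x}\frac{c(x)c(y)}{2(x-y)}.
\end{equation}
A partition $A$ defines the {\it clusters} and their {\it fields},
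\[
C_s=\{z_s\}\cup\{t_i\mid i\in A_s\},\qquad
E^A_s(x)=\sum_{y\in C_s,\ y\ne x}\frac{c(y)}{x-y}.
\]
The total charge $c(C_s)=m_s-2|A_s|$ is the eigenvalue of $h_s$ on $w_A$.

Let $A\sm i$ denote $A$ with the index $i$ deleted. This deletion does not change
the fields at $t_i$. For fixed $i$ and $s$, it is a bijection from the partitions
$A\vdash[k]$ with $i\in A_s$ to all partitions $B\vdash[k]\sm i$.

\begin{lem}\label{lem e}
For $b=1,\dots,n$ we have
\begin{equation}\label{e}
e_bW=\sum_{i=1}^k\ \sum_{B\vdash[k]\sm i}E^B_b(t_i)\,w_B.
\end{equation}
\end{lem}

\begin{proof}
Let $A\vdash[k]$ and $r=|A_b|$. Then
\begin{equation}\label{count}
\sum_{i\in A_b}(t_i-z_b)E^A_b(t_i)=rm_b-r(r-1),
\end{equation}
since each pair $\{t_i,z_b\}\subset C_b$ contributes $m_b$, and each pair
$\{t_i,t_j\}\subset C_b$ contributes
$-2\frac{t_i-z_b}{t_i-t_j}-2\frac{t_j-z_b}{t_j-t_i}=-2$. The right side of
\eqref{count} is the coefficient in formula \eqref{act} for $e$, and the factor
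$t_i-z_b$ cancels the $i$-th denominator of $w_A$. Hence
$e_bw_A=\sum_{i\in A_b}E^A_b(t_i)\,w_{A\sm i}$. Now sum over $A$.
\end{proof}

\noindent{\it The singular vector equation.}
For $B\vdash[k]\sm i$, formula \eqref{log} reads
$\der_{t_i}\Phi=-K\Phi\sum_bE^B_b(t_i)$, and $w_B$ does not depend on $t_i$.
Summing \eqref{e} over $b$ gives
\[
K\Phi\,eW=-\sum_{i=1}^k\der_{t_i}\big(\Phi W_{[k]\sm i}\big).
\]
So $K\,eI=0$ by \eqref{stokes}.

\medskip\noindent{\it The KZ equations.}
Let $A\vdash[k]$. The vector field $\sum_{x\in C_a}\der_x$ translates the cluster
$C_a$ and therefore kills $w_A$. Apply it to $\Phi w_A$. The terms of \eqref{log}
with both $x,y\in C_a$ cancel in pairs, and \eqref{stokes} gives
\begin{equation}\label{move}
\der_{z_a}\av{\Phi w_A}=K\sum_{b\ne a}\av{\Phi F^A_{a,b}\,w_A},
\qquad
F^A_{a,b}=\sum_{x\in C_a,\ y\in C_b}\frac{c(x)c(y)}{2(x-y)}.
\end{equation}
Here $\Phi F^A_{a,b}w_A$ is a polynomial, as no denominator of $F^A_{a,b}$ occurs
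in $w_A$. Multiply each term of $F^A_{a,b}$ by
$z_a-z_b=(x-y)-(x-z_a)+(y-z_b)$:
\begin{equation}\label{split}
(z_a-z_b)F^A_{a,b}=\tfrac12c(C_a)c(C_b)
+\sum_{i\in A_a}(t_i-z_a)E^A_b(t_i)
+\sum_{i\in A_b}(t_i-z_b)E^A_a(t_i).
\end{equation}
Multiply by $w_A$ and sum over $A\vdash[k]$. The first term gives
$\frac12h_ah_bW$. Since $(t_i-z_a)w_A=f_aw_{A\sm i}$ for $i\in A_a$, the second
term gives $f_a$ applied to the right side of \eqref{e}, that is, $f_ae_bW$. By
symmetry the third term gives $f_be_aW$. Thus
\begin{equation}\label{force}
\sum_{A\vdash[k]}F^A_{a,b}\,w_A=\frac{\Omega^{(a,b)}}{z_a-z_b}\,W,
\end{equation}
and the sum of equations \eqref{move} over $A$ is \eqref{kz}. \qed

\begin{rem}
No integer other than $2$ was inverted, so $k$ and the $m_s$ may exceed $p$. No
symmetry of $\Phi$ or of $\av{\ }$ in $t_1,\dots,t_k$ was used. With the complex
master function in place of $\Phi$ and integration over a twisted cycle in place
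of $\av{\ }$, the same lines prove the integral formula over $\CC$.
\end{rem}

\section{Resonances over \texorpdfstring{$\FF_p$}{Fp}}\label{sec res}

Put $ze=\sum_sz_se_s$. In \cite{SV2} the next theorem is derived from the
differential forms constructed in \cite{FSV}. It also follows from the count
\eqref{count}.

\begin{thm}[{\cite[Theorem 3.3]{SV2}}]
Suppose that a positive integer $\ell$ satisfies
\begin{equation}\label{R}
(\ell-1)K-\sum_{s=1}^nM_s-(k-1)M^0=1\quad\text{in }\FF_p.
\end{equation}
Then $(ze)^\ell I=0$.
\end{thm}

\begin{proof}
Replace $c(y)$ by $c(y)y$ in the definition of the fields. The two kinds of pairs
in \eqref{count} now contribute $m_bz_b$ and $-2z_b$. So the proof of Lemma
\ref{lem e}, applied to any $T\subset[k]$, computes $z_be_bW_T$. Summing over $b$
we get
\begin{equation}\label{ze}
(ze)W_T=\sum_{i\in T}\Big(X_i+\sum_{j\in[k]\sm T}\frac{2t_j}{t_i-t_j}\Big)
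W_{T\sm i},\qquad X_i=\sum_{y\ne t_i}\frac{c(y)y}{t_i-y},
\end{equation}
where $y$ runs over all $n+k-1$ variables other than $t_i$.

Let $\mu=\sum_sm_s-2(k-1)$ be the total charge of these variables. Condition
\eqref{R} says that $K(\ell-1+\mu)=1$. In particular $K\ne0$. By \eqref{log},
\[
\der_{t_i}(t_i\Phi)=\Phi-K(X_i+\mu)\Phi=K(\ell-1-X_i)\Phi.
\]
Hence $\av{\Phi X_iW_S}=(\ell-1)\av{\Phi W_S}$ whenever $i\notin S$.

Put $U_r=\sum_{|T|=k-r}\av{\Phi W_T}$, so that $U_0=I$ and $U_r=0$ for $r>k$.
Compute $(ze)U_r$ by \eqref{ze} and collect the terms with a given $S=T\sm i$.
Each of the $r+1$ indices outside $S$ contributes $\ell-1$, and each pair of them
contributes $\frac{2t_j}{t_i-t_j}+\frac{2t_i}{t_j-t_i}=-2$. Therefore
\[
(ze)U_r=(r+1)(\ell-1-r)\,U_{r+1}.
\]
The coefficient vanishes at $r=\ell-1$, so $(ze)^\ell U_0=0$.
\end{proof}

\section{Other Lie algebras}\label{sec KM}

The extension to Kac--Moody algebras is indicated in \cite[Section 4]{SV2}, again
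on the basis of \cite{SV1}. The argument of Section \ref{sec proof} applies here
too, once Lemma \ref{lem e} is generalized.

\subsection{Equations and solutions}

Let $\mathfrak g=\mathfrak n_-\oplus\mathfrak h\oplus\mathfrak n_+$ be a
symmetrizable Kac--Moody algebra over $\Q$ with a nondegenerate invariant
symmetric form $(\,,)$. Choose dual bases $(f^\nu)$, $(e^\nu)$ of
$\mathfrak n_-$, $\mathfrak n_+$ consisting of root vectors. Denote by
$f_\alpha,e_\alpha$ those corresponding to a simple root $\alpha$. The Casimir
element is $\Omega=\Omega_0+\sum_\nu(f^\nu\ox e^\nu+e^\nu\ox f^\nu)$, where
$\Omega_0$ multiplies a tensor product of vectors of weights $\lambda,\mu$ by
$(\lambda,\mu)$.

Let $V_1,\dots,V_n$ be modules generated by highest weight vectors $v_s$ of
weights $\Lambda_s$. For $u\in V_s$ put
$\rho(u)=\sum_\nu f^\nu\ox e^\nu u\in U(\mathfrak n_-)\ox V_s$. If $u$ has weight
$\mu$, then
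\begin{equation}\label{rho}
\rho(f_\alpha u)=(\operatorname{ad}f_\alpha\ox1+1\ox f_\alpha)\rho(u)
+(\alpha,\mu)\,f_\alpha\ox u.
\end{equation}
Indeed, pairing the first factor with $g\in\mathfrak n_+$ turns this into
$gf_\alpha u=[g,f_\alpha]u+f_\alpha gu$.

Assume that $1/\kappa$ and all scalar products among the simple roots and the
$\Lambda_s$ lie in the local ring $\Z_{(p)}$. Let $\mathcal V_s$ be the
$\Z_{(p)}$-span of the monomials in the $f_\alpha$ applied to $v_s$, and let
$\mathcal V=\bigotimes_s\mathcal V_s$. By \eqref{rho} and $\rho(v_s)=0$, the
operators $e_\alpha$ and $\Omega^{(a,b)}$ preserve $\mathcal V$. So equations
\eqref{kz} make sense on $L=\mathcal V/p\mathcal V$.

Take simple roots $\alpha_1,\dots,\alpha_k$, with repetitions allowed, and put
$c(z_s)=\Lambda_s$, $c(t_i)=-\alpha_i$. Let $\Phi$ be the product over all pairs
of variables of the factors $x-y$, with positive exponents congruent to
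$(c(x),c(y))/\kappa$. For nonempty $T\subset[k]$ put
\[
P_T=\sum\frac{f_{\alpha_{i_1}}\cdots f_{\alpha_{i_r}}}
{(t_{i_1}-t_{i_2})\cdots(t_{i_{r-1}}-t_{i_r})},\quad
G_T(z)=\sum\frac{f_{\alpha_{i_1}}\cdots f_{\alpha_{i_r}}}
{(t_{i_1}-t_{i_2})\cdots(t_{i_{r-1}}-t_{i_r})(t_{i_r}-z)},
\]
with sums over all orderings $(i_1,\dots,i_r)$ of $T$, and put
$G_\varnothing=1$. The weight function of \cite{SV1} is
$W=\sum_{A\vdash[k]}w_A$, where $w_A=\bigotimes_sG_{A_s}(z_s)v_s$.

\begin{thm}\label{thm KM}
The $L$-valued polynomial $I=\av{\Phi W}$ satisfies \eqref{kz}, and
$Ke_\alpha I=0$ for every simple root $\alpha$.
\end{thm}

\subsection{Proof of Theorem \ref{thm KM}}

For disjoint $D,S\subset[k]$ put
\[
E_b(D,S)=\sum_{i\in D}\Big(\frac{(\alpha_i,\Lambda_b)}{t_i-z_b}
-\sum_{j\in S}\frac{(\alpha_i,\alpha_j)}{t_i-t_j}\Big).
\]
The next lemma is proved by the standard device of iterated residues, cf.\
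\cite{SV1,L}.

\begin{lem}\label{lem rho}
For $T\subset[k]$ we have, over $\Q$,
\begin{equation}\label{rhoG}
\rho\big(G_T(z_b)v_b\big)=\sum_{\varnothing\ne D\subset T}
E_b(D,T\sm D)\,P_D\ox G_{T\sm D}(z_b)v_b.
\end{equation}
\end{lem}

\begin{proof}
To a tree with root $z_b$ and other vertices $t_i$, $i\in T$, assign the product
of the fractions $1/(x-y)$ over its edges, $y$ being the parent of $x$. Both
sides of \eqref{rhoG} are combinations of such products with constant
coefficients. On the right, each tree consists of two paths joined by an edge. If
$y$ has two children $x,x'$, the relation
\[
\frac1{(x-y)(x'-y)}=\frac1{(x-x')(x'-y)}+\frac1{(x'-x)(x-y)}
\]
replaces the tree by two trees with a larger sum of distances to the root. So
both sides are combinations of paths $t_{i_1},\dots,t_{i_r},z_b$.

Let $R_iF=\lim_{t_i\to\infty}t_iF$. This operator deletes the first vertex of a
path if $i=i_1$, and kills the path otherwise. Hence $R_{i_r}\cdots R_{i_1}$
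extracts the coefficient of that path. For nonempty $T$ it therefore suffices to
check \eqref{rhoG} after applying each $R_i$, $i\in T$.

We use induction on $|T|$, both sides being zero for $T=\varnothing$. We have
$R_iG_S=f_{\alpha_i}G_{S\sm i}$ for $i\in S$, and
$R_iP_D=[f_{\alpha_i},P_{D\sm i}]$ for $i\in D$, $|D|>1$. As $t_i\to\infty$, the
function $E_b(D,S)$ loses the terms containing $t_i$. Let
$u=G_{T\sm i}(z_b)v_b$ and let $\mu=\Lambda_b-\sum_{j\in T\sm i}\alpha_j$ be its
weight. Then $R_i$ sends the left side to $\rho(f_{\alpha_i}u)$. On the right, by
the induction hypothesis, the terms with $D\supsetneq\{i\}$ give
$(\operatorname{ad}f_{\alpha_i}\ox1)\rho(u)$, and the terms with $i\notin D$ give
$(1\ox f_{\alpha_i})\rho(u)$. The term $D=\{i\}$ gives
$(\alpha_i,\mu)f_{\alpha_i}\ox u$. The two results agree by \eqref{rho}.
\end{proof}

Let a superscript $(b)$ denote the action in the $b$-th factor. The lemma gives
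\begin{equation}\label{eKM}
\sum_\nu f^\nu\ox(e^\nu)^{(b)}W
=\sum_{D\ne\varnothing}\ \sum_{B\vdash[k]\sm D}E_b(D,B_b)\,P_D\ox w_B.
\end{equation}
Take the component of weight $-\alpha$ in the first factor, sum over $b$, and
reduce modulo $p$. As before,
$K\Phi\,e_\alpha W=-\sum_{i:\,\alpha_i=\alpha}\der_{t_i}(\Phi W_{[k]\sm i})$, so
$Ke_\alpha I=0$.

Translation of a cluster still preserves $w_A$. So \eqref{move} and \eqref{split}
hold, with scalar products of charges in place of half their products, and with
$E_b(\{i\},A_b)$ in place of $E^A_b(t_i)$. Writing $t_i-z$ as the sum of the
consecutive differences along each path from $t_i$ to $z$, we get
\[
(t_i-z)\,G_T(z)=\sum_{D:\ i\in D\subset T}P_D\,G_{T\sm D}(z).
\]
Hence the second term of \eqref{split}, multiplied by $w_A$ and summed over $A$,
equals
\[
\sum_{D\ne\varnothing}\ \sum_{B\vdash[k]\sm D}E_b(D,B_b)\,P_D^{(a)}w_B
=\sum_\nu(f^\nu)^{(a)}(e^\nu)^{(b)}W
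\]
by \eqref{eKM}. The third term gives the same expression with $a,b$ interchanged,
and the first gives $\Omega_0^{(a,b)}W$. This proves \eqref{force} over $\Q$.
Both of its sides have coefficients in $\mathcal V$ and only differences of
variables as denominators, so it holds modulo $p$. Summing \eqref{move} over $A$
now gives \eqref{kz}. \qed

\begin{thebibliography}{DJMM}

\bibitem[ATY]{ATY} H.\,Awata, A.\,Tsuchiya, Y.\,Yamada,
{\it Integral formulas for the WZNW correlation functions},
Nucl. Phys. B {\bf 365} (1991), 680--696.

\bibitem[B]{B} H.M.\,Babujian,
{\it Off-shell Bethe ansatz equations and $N$-point correlators in the $SU(2)$
WZNW theory}, J. Phys. A {\bf 26} (1993), 6981--6990.

\bibitem[BF]{BF} H.M.\,Babujian, R.\,Flume,
{\it Off-shell Bethe ansatz equation for Gaudin magnets and solutions of
Knizhnik--Zamolodchikov equations}, arXiv:hep-th/9310110.

\bibitem[Ch]{Ch} I.\,Cherednik,
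{\it Integral solutions of trigonometric Knizhnik--Zamolodchikov equations and
Kac--Moody algebras}, Publ. RIMS {\bf 27} (1991), 727--744.

\bibitem[DJMM]{DJMM} E.\,Date, M.\,Jimbo, A.\,Matsuo, T.\,Miwa,
{\it Hypergeometric-type integrals and the $\mathfrak{sl}(2,\CC)$
Knizhnik--Zamolodchikov equation}, Int. J. Mod. Phys. B {\bf 4} (1990),
1049--1057.

\bibitem[EFK]{EFK} P.\,Etingof, I.\,Frenkel, A.\,Kirillov, Jr.,
{\it Lectures on representation theory and Knizhnik--Zamolodchikov equations},
Amer. Math. Soc., 1998.

\bibitem[EV]{EV} P.\,Etingof, A.\,Varchenko,
{\it Polynomial solutions modulo $p^s$ of differential KZ and dynamical
equations}, SIGMA {\bf 19} (2023), 061.

\bibitem[FSV]{FSV} B.\,Feigin, V.\,Schechtman, A.\,Varchenko,
{\it On algebraic equations satisfied by hypergeometric correlators in WZW
models. I}, Comm. Math. Phys. {\bf 163} (1994), 173--184.

\bibitem[KZ]{KZ} V.\,Knizhnik, A.\,Zamolodchikov,
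{\it Current algebra and Wess--Zumino model in two dimensions},
Nucl. Phys. B {\bf 247} (1984), 83--103.

\bibitem[L]{L} E.\,Looijenga,
{\it A topological interpretation of the KZ system}, arXiv:1003.2033.

\bibitem[Ma]{Ma} Yu.I.\,Manin,
{\it The Hasse--Witt matrix of an algebraic curve},
Izv. Akad. Nauk SSSR Ser. Mat. {\bf 25} (1961), 153--172.

\bibitem[SV1]{SV1} V.\,Schechtman, A.\,Varchenko,
{\it Arrangements of hyperplanes and Lie algebra homology},
Invent. Math. {\bf 106} (1991), 139--194.

\bibitem[SV2]{SV2} V.\,Schechtman, A.\,Varchenko,
{\it Solutions of KZ differential equations modulo $p$}, arXiv:1707.02615.

\bibitem[TV]{TV} V.\,Tarasov, A.\,Varchenko,
{\it Eigenvectors and eigenvalues of $p$-curvature operators for KZ-type
differential connections}, arXiv:2609.25269.

\end{thebibliography}

\end{document}
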